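\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\tw}{\mathfrak t}
\newcommand{\bd}{\mathfrak b}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\last}{last}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Tight gaps and maximal towers in $\mathcal P(\omega)/\mathrm{Fin}$}
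\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\mathsf{ZFC}$ that if there is a maximal tower of length $\om_1$, then there are a tight Hausdorff gap in $\om^\om$ and a maximal Hausdorff tower generating a meager ideal. This confirms a conjecture of Borodulin-Nadzieja and Chodounsk\'y and answers two more of their questions. The main tool is an analytic P-ideal which cannot be diagonalized without adding a dominating real. We also determine which Borel ideals can contain a maximal tower. In the opposite direction, we construct a model in which $\tw=\om_1$ and every $\om_1$-tower can be permuted into the density zero ideal. In this model the tower numbers of the summable quotient and of the Calkin algebra are both larger than~$\tw$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tower} is a well-ordered family of subsets of $\om$, strictly increasing modulo finite sets. It is \emph{maximal} if every infinite set has infinite intersection with one of its members, and $\tw$ is the least length of a maximal tower. The equality $\tw=\om_1$ provides a tower about which nothing else is known. This article is concerned with the following question.

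\begin{question}
How much structure can be imposed on a maximal tower of length $\om_1$, assuming only that one exists?
\end{question}

Nyikos and Vaughan \cite{NV} showed that $\tw=\om_1$ is equivalent to the existence of a tight $(\om_1,\om_1)$-gap in $\mathcal P(\om)/\mathrm{Fin}$. Borodulin-Nadzieja and Chodounsk\'y \cite[Section 8]{BC} conjectured that $\tw=\om_1$ also gives a maximal $\om_1$-tower generating a meager ideal. They asked further whether it gives a maximal Hausdorff tower, and whether it gives a gap in $\om^\om$ which is \emph{tight}, i.e.\ remains a gap on every infinite set of coordinates. Our first theorem settles all three problems.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\tw=\om_1$.
\item There is a maximal $\om_1$-tower generating a meager ideal.
\item There is a maximal Hausdorff tower.
\item There is a tight gap in $\om^\om$.
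\item There is a tight gap in $\om^\om$ satisfying the Hausdorff condition.
\end{enumerate}
\end{thm}

Several cases were known. As noted in \cite{BC}, (2) is immediate if $\tw=\om_1<\bd$, and (2) and (3) are equivalent by an example of Todor\v cevi\'c \cite{To}. The same paper records two observations of Hru\v s\'ak: (2) follows from $\non(\mathcal M)=\om_1$, and (4) follows from $\diamondsuit(2,=)$. On the other hand, Brendle, Farkas and Verner \cite{BFV} found a model in which no maximal tower of any length generates a meager ideal. So the role of $\om_1$ is essential, and Theorem~\ref{main} shows that $\tw>\om_1$ in every such model.

The hard case of the conjecture is $\bd=\om_1$. We deduce it from a $\mathsf{ZFC}$ inequality, proved in Section~\ref{meager}.

\begin{thm}\label{ideal}
There is a tall analytic P-ideal $\J$ such that $\cov^*(\J)\le\bd$ and $\non^*(\J)\ge\mathfrak d$. Every forcing which diagonalizes $\J$ adds a dominating real.
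\end{thm}

For comparison, Laflamme \cite{La} diagonalized every $F_\sigma$ ideal without adding an unbounded real. For the density zero ideal $\mathcal Z$, Raghavan and Shelah \cite{RS} proved $\cov^*(\mathcal Z)\le\mathfrak d$. Raghavan \cite{Ra} improved the bound to the maximum of $\bd$ and a variant of the splitting number.

Tight gaps are constructed in Section~\ref{tight}. In Section~\ref{borel} we find the exact hypothesis under which ``meager'' in Theorem~\ref{main} can be replaced by ``contained in a Borel ideal''. We also show that a Borel ideal can be forced to contain a maximal tower only if it contains a tall analytic P-ideal. This answers a question from \cite{BFV}.

Section~\ref{averages} shows what $\tw=\om_1$ does not give. A maximal tower may lose its maximality once we are allowed to take averages of points, and consistently this happens to every $\om_1$-tower.

\begin{thm}\label{model}
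It is consistent that $\tw=\om_1$, $\mathfrak c=\om_2$, and the following hold.
\begin{enumerate}[\rm(a)]
\item Every $\om_1$-tower is carried into $\mathcal Z$ by a permutation of $\om$.
\item Every decreasing $\om_1$-sequence of nonzero elements of $\mathcal P(\om)/\I_{1/n}$ has a nonzero lower bound.
\item Every decreasing $\om_1$-sequence of nonzero projections in the Calkin algebra has a nonzero projection as a lower bound.
\end{enumerate}
\end{thm}

Statements of type (a) were studied by Borodulin-Nadzieja and Farkas \cite{BF}. Towers of projections were studied by Wofsey \cite{Wo} and by Bice \cite{Bi}, who showed that consistently every maximal tower stays maximal in the Calkin algebra. We know of no earlier model in which the tower number of the Calkin algebra, or of the summable quotient, exceeds~$\tw$.

\section{Preliminaries on towers and gaps}\label{prelim}

Ideals live on countable sets, are proper, and contain all finite sets. An ideal $\I$ is \emph{tall} if every infinite set has an infinite subset in $\I$. It is a \emph{P-ideal} if every countable subfamily has a $\sub^*$-upper bound in $\I$. The summable ideal $\I_{1/n}$ consists of the sets $X$ with $\sum_{i\in X}1/(i+1)<\infty$.

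Say that $X$ \emph{hits} $Y$ if $X\cap Y$ is infinite. For a tall ideal $\I$, the cardinal $\cov^*(\I)$ is the least size of a subfamily of $\I$ such that every infinite set is hit by one of its members. The cardinal $\non^*(\I)$ is the least size of a family of infinite sets such that no member of $\I$ hits all of them. A forcing \emph{diagonalizes} $\I$ if it adds an infinite set hit by no member of $\I$ from the ground model.

Suppose that $(P_n)_{n<\om}$ is a partition into finite sets, $\varphi_n$ is a finite submeasure on $P_n$, and $\limsup_n\varphi_n(P_n)>0$. Then
\[ \{X\colon \lim_n\varphi_n(X\cap P_n)=0\} \]
is an $F_{\sigma\delta}$ P-ideal, called a \emph{generalized density ideal}.

The next fact is standard; (a) is due to Talagrand \cite{Ta}.

\begin{fact}\label{standard}\leavevmode
\begin{enumerate}[\rm(a)]
\item An ideal is meager if and only if there is a partition into finite sets such that no member of the ideal contains infinitely many of the pieces.
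\item An ideal generated by fewer than $\bd$ sets is meager.
\item A tall P-ideal $\I$ with $\cov^*(\I)=\om_1$ contains a maximal $\om_1$-tower.
\end{enumerate}
\end{fact}

For (c), enumerate a witness as $(X_\alpha)_{\alpha<\om_1}$, and choose a strictly $\sub^*$-increasing sequence of sets $T_\alpha\in\I$ with $X_\alpha\sub T_\alpha$.

We follow \cite{BC} for the Hausdorff conditions. A tower $(T_\alpha)_{\alpha<\om_1}$ satisfies \emph{condition (H)} if $\{\xi<\alpha\colon T_\xi\setminus T_\alpha\sub m\}$ is finite for all $\alpha$ and $m$. It is \emph{Hausdorff} if a cofinal subtower satisfies (H). We need the following form of Hausdorff's construction, see \cite[Section 2]{BC}.

\begin{fact}\label{hausdorff}
Every $\om_1$-tower has a cofinal subtower $(T_\alpha)_{\alpha<\om_1}$ which can be split as $T_\alpha=L_\alpha\cup R_\alpha$, where $L_\alpha\cap R_\alpha=\emptyset$, both $(L_\alpha)$ and $(R_\alpha)$ are towers, and $\{\xi<\alpha\colon L_\xi\cap R_\alpha\sub m\}$ is finite for all $\alpha$ and $m$.
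\end{fact}

\begin{defi}
A \emph{pre-gap in $\om^\om$} is a sequence $(f_\alpha,g_\alpha)_{\alpha<\om_1}$ such that $f_\alpha<^*f_\beta<^*g_\beta<^*g_\alpha$ whenever $\alpha<\beta$. A function $h$ \emph{interpolates it on} an infinite set $Y\sub\om$ if for every $\alpha$ we have $f_\alpha(n)\le h(n)\le g_\alpha(n)$ for almost all $n\in Y$. The pre-gap is a \emph{tight gap} if it is interpolated on no infinite set. It satisfies the \emph{Hausdorff condition} if
\[ \{\xi<\alpha\colon f_\xi(n)\le g_\alpha(n)\text{ for all }n\ge m\} \]
is finite for all $\alpha$ and $m$.
\end{defi}

\section{Meager towers}\label{meager}

For $n\ge1$ let $\Omega_n$ be the set of all bijections $s\colon\{0,1\}^n\to\{1,\dots,2^n\}$. We think of $s$ as a queue formed by the binary strings of length $n$. For a string $t\in\{0,1\}^n$ and an integer $j\ge1$ put
\[ B(t,j)=\{s\in\Omega_n\colon s(t)>j\}. \]
Define a submeasure on $\Omega_n$ by
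\[ \varphi_n(X)=\inf\Big\{\sum_{i<l}\frac1{j_i}\colon l<\om,\ X\sub\bigcup_{i<l}B(t_i,j_i)\Big\}. \]
It is finite, since the sets $B(t,1)$ cover $\Omega_n$.

\begin{lem}\label{proper}
$\varphi_n(\Omega_n)\ge1$ for every $n\ge 1$.
\end{lem}
\begin{proof}
Suppose that $\sum_{i<l}1/j_i<1$. Let $d(t)=\min\{j_i\colon t_i=t\}$, with $\min\emptyset=\infty$. For every $j$, at most $j$ strings satisfy $d(t)\le j$. List the strings so that $d$ is non-decreasing, and let $s(t)$ be the position of $t$. Then $s(t)\le d(t)$ for all $t$, so $s$ lies in none of the sets $B(t_i,j_i)$.
\end{proof}

Thus
\[ \J=\{X\sub\Omega\colon\lim_n\varphi_n(X\cap\Omega_n)=0\} \]
is a generalized density ideal on $\Omega=\bigcup_n\Omega_n$. No member of $\J$ contains infinitely many of the sets $\Omega_n$.

Let $Y\sub\Omega$ be infinite. Call $r\in2^\om$ \emph{early on $Y$} if the set
\[ \{s(r\rest n)\colon n\ge1,\ s\in Y\cap\Omega_n\} \]
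is bounded. The counting argument below is of the kind used in \cite{RS}.

\begin{lem}\label{early}
Only countably many reals are early on $Y$.
\end{lem}
\begin{proof}
Suppose that $c+1$ distinct reals are early with the same bound $c$. Choose $n$ such that their restrictions to $n$ are distinct and there is $s\in Y\cap\Omega_n$. Then $s$ maps $c+1$ strings into $\{1,\dots,c\}$, which is impossible.
\end{proof}

For a strictly increasing $f\in\om^\om$ let $h_f(n)$ be the least $m\ge1$ with $n\le f(m)$. For $r\in2^\om$ put
\[ X(r,f)=\bigcup_{n\ge1}B(r\rest n,h_f(n)). \]
Since $h_f$ tends to infinity, $X(r,f)\in\J$. If $r$ is not early on $Y$, let $e_{Y,r}(m)$ be the least $n$ such that $s(r\rest n)>m$ for some $s\in Y\cap\Omega_n$.

\begin{lem}\label{hit}
If $r$ is not early on $Y$ and $X(r,f)$ does not hit $Y$, then $f<^*e_{Y,r}$.
\end{lem}
\begin{proof}
Suppose that $m\ge1$ and $n=e_{Y,r}(m)\le f(m)$. Then $h_f(n)\le m$, so $X(r,f)$ meets $Y\cap\Omega_n$. Moreover $2^n>m$. Hence infinitely many such $m$ would make $X(r,f)\cap Y$ infinite.
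\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
Fix $R\sub2^\om$ of size $\om_1$ and an unbounded family $\mathcal B$ of $\bd$ strictly increasing functions. Given an infinite $Y\sub\Omega$, pick $r\in R$ which is not early on $Y$. Pick $f\in\mathcal B$ such that $f\not<^*e_{Y,r}$. By Lemma~\ref{hit}, $X(r,f)$ hits $Y$. So $\J$ is tall and $\cov^*(\J)\le\bd$.

Next let $\mathcal Y$ be a family of fewer than $\mathfrak d$ infinite sets. By Lemma~\ref{early} there is a real $r$ which is early on none of them. The functions $e_{Y,r}$, $Y\in\mathcal Y$, do not form a dominating family. So there is a strictly increasing $f$ with $f\not<^*e_{Y,r}$ for all $Y\in\mathcal Y$. The set $X(r,f)$ hits every member of $\mathcal Y$, which proves $\non^*(\J)\ge\mathfrak d$.

Finally, suppose that in an extension of $V$ there is an infinite $Y$ hit by no member of $\J\cap V$. If the reals of $V$ have become countable, there is a dominating real. Otherwise some $r\in V$ is not early on $Y$, and $e_{Y,r}$ dominates $V$ by Lemma~\ref{hit}.
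\end{proof}

\begin{cor}\label{conjecture}
If $\tw=\om_1$, then some maximal $\om_1$-tower generates a meager ideal.
\end{cor}
\begin{proof}
If $\bd>\om_1$, any maximal $\om_1$-tower will do. If $\bd=\om_1$, then $\J$ contains a maximal $\om_1$-tower by Theorem~\ref{ideal} and Fact~\ref{standard}(c), and $\J$ is meager.
\end{proof}

\section{Tight gaps}\label{tight}

We turn a meager tower into a chain in a product of finite trees, and then turn the chain into a gap. The passage between trees and cuts is a device of Malliaris and Shelah \cite{MS}, who use it in ultrapowers. Here it is carried out modulo finite sets, so that one gap works on all infinite sets at once.

\begin{prop}\label{gap}
Suppose that some maximal $\om_1$-tower generates a meager ideal. Then there are $N\in\om^\om$ and a tight gap $(f_\alpha,g_\alpha)_{\alpha<\om_1}$ such that $f_\alpha(n)<g_\alpha(n)<N(n)$ for all $\alpha$ and $n$.
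\end{prop}
\begin{proof}
Let $(T_\alpha)_{\alpha<\om_1}$ be such a tower. Fix a partition $(J_n)_{n<\om}$ of $\om$ into nonempty finite sets as in Fact~\ref{standard}(a). Put $A_\alpha(n)=J_n\setminus T_\alpha$ if this set is nonempty, and $A_\alpha(n)=J_n$ otherwise. The second case occurs only finitely often for each $\alpha$. Hence for $\xi<\alpha$ we have $A_\alpha(n)\sub A_\xi(n)$ for almost all $n$.

Let $S_n$ be the finite tree of all $\sub$-non-increasing sequences of nonempty subsets of $J_n$, of length at most $n+1$. Write $\last(s)$ for the last term of $s$, and put $\last(\emptyset)=J_n$.

\begin{claim}
There are $\sigma_\alpha\in\prod_nS_n$, for $\alpha<\om_1$, such that
\begin{enumerate}[\rm(i)]
\item $\last(\sigma_\alpha(n))=A_\alpha(n)$ for all $n$;
\item if $\xi<\alpha$, then $\sigma_\alpha(n)$ properly extends $\sigma_\xi(n)$ for almost all $n$;
\item $n-|\sigma_\alpha(n)|$ tends to infinity.
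\end{enumerate}
\end{claim}
Let $\sigma_0(n)=\langle A_0(n)\rangle$. For $\alpha>0$ write $\alpha=\{\xi_i\colon i<\om\}$, with repetitions allowed. Call $j\le n$ \emph{good for $n$} if the nodes $\sigma_{\xi_i}(n)$, $i<j$, are pairwise comparable, have length at most $n-j$, and have last terms containing $A_\alpha(n)$. The number $0$ is always good. By the induction hypothesis each $j$ is good for almost all $n$. So the greatest good number $j(n)$ tends to infinity.

Let $s$ be the longest of the nodes $\sigma_{\xi_i}(n)$, $i<j(n)$, or the root if $j(n)=0$. Put $\sigma_\alpha(n)=s\cat\langle A_\alpha(n)\rangle$. This node has length at most $n-j(n)+1$, and (i)--(iii) follow. \qed\medskip

Put $N(n)=2|S_n|$. Perform a depth-first walk through $S_n$, and number the events of entering or leaving a node by $0,\dots,N(n)-1$. Let $\ell(s)$ and $r(s)$ be the times of entering and leaving $s$. Let $u_n(k)$ be the node entered or left at time $k$. If $u$ properly extends $s$, then $\ell(s)<\ell(u)<r(u)<r(s)$. If $\ell(s)\le k\le r(s)$, then $u_n(k)$ extends $s$. Define
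\[ f_\alpha(n)=\ell(\sigma_\alpha(n)),\qquad g_\alpha(n)=r(\sigma_\alpha(n)). \]
By (ii) this is a pre-gap.

Suppose that $h$ interpolates it on $Y$. Discarding finitely many points, we may assume that $h(n)<N(n)$ on $Y$. Choose $x_n\in\last(u_n(h(n)))$ for $n\in Y$. For each $\alpha$ and almost all $n\in Y$ the node $u_n(h(n))$ extends $\sigma_\alpha(n)$, and so $x_n\in A_\alpha(n)$. Thus no $T_\alpha$ hits the infinite set $\{x_n\colon n\in Y\}$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary~\ref{conjecture} gives (1)$\Rightarrow$(2). The implications (3)$\Rightarrow$(1) and (5)$\Rightarrow$(4) are trivial.

For (4)$\Rightarrow$(1), consider the sets $\{(n,k)\colon f_\alpha(n)\le k\le g_\alpha(n)\}$ associated with a tight gap. They are infinite, have finite columns, and are $\sub^*$-decreasing. A pseudo-intersection would contain the graph of a function interpolating the gap on an infinite set. So $\tw=\om_1$.

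It remains to derive (5) and (3) from (2). Take $N$ and $(f_\alpha,g_\alpha)$ from Proposition~\ref{gap}. Take a maximal tower split as $(L_\alpha\cup R_\alpha)_{\alpha<\om_1}$ according to Fact~\ref{hausdorff}. Define
\[
F_\alpha(n)=\begin{cases}f_\alpha(n)+N(n)&\text{if }n\in L_\alpha,\\ f_\alpha(n)&\text{otherwise,}\end{cases}
\quad
G_\alpha(n)=\begin{cases}g_\alpha(n)&\text{if }n\in R_\alpha,\\ g_\alpha(n)+N(n)&\text{otherwise.}\end{cases}
\]
This is a pre-gap, and $F_\alpha(n)<G_\alpha(n)<2N(n)$ for all $n$. If $n\in L_\xi\cap R_\alpha$, then $F_\xi(n)\ge N(n)>G_\alpha(n)$. So the Hausdorff condition holds.

Suppose that $h$ interpolates $(F_\alpha,G_\alpha)$ on $Y$. For some $\alpha$ one of the sets $Y\cap L_\alpha$, $Y\cap R_\alpha$ is infinite. In the first case $h-N$ interpolates $(f_\beta,g_\beta)_{\beta<\om_1}$ on a cofinite part of $Y\cap L_\alpha$. In the second case $h$ interpolates it on $Y\cap R_\alpha$. Both are impossible, which proves (5).

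For (3) we work on the set $W=\{(n,k)\colon k<2N(n)\}$. Put
\[ U_\alpha=\{(n,k)\in W\colon k<F_\alpha(n)\text{ or }k>G_\alpha(n)\}. \]
These sets form a tower, which is maximal because the gap is tight. If $F_\xi(n)>G_\alpha(n)$, then $(n,G_\alpha(n))\in U_\xi\setminus U_\alpha$. Hence the tower satisfies (H). Note also that no $U_\alpha$ contains a column of $W$, so this tower generates a meager ideal.
\end{proof}

\section{Towers in Borel ideals}\label{borel}

Let $\mathfrak f$ be the minimum of $\cov^*(\I)$ over all tall $F_\sigma$ ideals $\I$. The lower bound in the next theorem is a standard argument. The point is that P-ideals attain it.

\begin{thm}\label{exact}
The minimum of $\cov^*(\I)$ over tall analytic ideals, and its minimum over tall analytic P-ideals, are both equal to $\min\{\bd,\mathfrak f\}$. Consequently the following are equivalent.
\begin{enumerate}
\item Some analytic ideal contains a maximal $\om_1$-tower.
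\item Some analytic P-ideal contains a maximal $\om_1$-tower.
\item $\min\{\bd,\mathfrak f\}=\om_1$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\I$ be analytic and let $\mathcal X\sub\I$ have size less than $\min\{\bd,\mathfrak f\}$. As $\I$ is a continuous image of $\om^\om$, the family $\mathcal X$ lies in a $\sigma$-compact subset of $\I$. That subset generates an $F_\sigma$ ideal. So there is an infinite set hit by no member of $\mathcal X$.

For the upper bound, Theorem~\ref{ideal} takes care of $\bd$. Let $\I$ be a tall $F_\sigma$ ideal. By Mazur's theorem \cite{Ma}, $\I=\{X\colon\varphi(X)<\infty\}$ for a lower semicontinuous submeasure $\varphi$. Partition $\om$ into finite intervals $P_n$ with $\varphi(P_n)>n$. The generalized density ideal given by the submeasures $\varphi/\varphi(P_n)$ on $P_n$ contains $\I$. So it is tall, and its $\cov^*$ is at most $\cov^*(\I)$.

The equivalence now follows from Fact~\ref{standard}(c).
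\end{proof}

\begin{remark}
Condition (3) does not follow from $\tw=\om_1$. Judah and Shelah \cite{JS} proved that Martin's axiom for Suslin ccc posets is consistent with $\mathfrak s=\om_1<\mathfrak c$. In that model $\tw=\om_1$ and $\bd=\mathfrak f=\mathfrak c$.
\end{remark}

Brendle, Farkas and Verner \cite[Section 1]{BFV} asked for a Borel ideal which contains no tall analytic P-ideal, but into which a maximal tower can be forced. There is none. The game used below is a variant of the one by which Hru\v s\'ak, Meza-Alc\'antara and Minami \cite{HMM} characterized the Borel ideals with uncountable $\non^*$.

\begin{thm}\label{bfv}
A Borel ideal $\I$ contains a maximal tower in some forcing extension if and only if it contains a tall analytic P-ideal.
\end{thm}
\begin{proof}
Consider the following statement about $\I$.
\begin{itemize}
\item[$(*)$] There are $m_0<m_1<\cdots$ such that $\I$ contains every set $X$ satisfying $|X\cap[m_j,m_{j+1})|\le j/2$ for all $j$.
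\end{itemize}
It is $\Sigma^1_2$ in a code for $\I$, hence absolute for forcing extensions. It implies that $\I$ contains the tall generalized density ideal
\[ \{X\colon\lim_j|X\cap[m_j,m_{j+1})|/(j+1)=0\}. \]
So if $(*)$ holds, then $\I$ contains a maximal tower after forcing $\mathsf{CH}$. A maximal tower has uncountable cofinality and thus generates a tall P-ideal. It is therefore enough to prove, in $\mathsf{ZFC}$, that $(*)$ holds whenever $\I$ contains a tall P-ideal $\mathcal P$.

In round $k$ of our game Player I plays $n_k\in\om$, and Player II answers with $e_k\sub\om\setminus n_k$ of size at most $k$. Player I wins if $\bigcup_ke_k\in\I$. The game is Borel, so it is determined.

Fix a strategy for II. For a position $p$ with I to move, let $e(p,n)$ be the answer to the move $n$. These sets have bounded size and $e(p,n)\cap n=\emptyset$. Applying tallness finitely many times, we find $P_p\in\mathcal P$ which contains $e(p,n)$ for infinitely many $n$. Let $P\in\mathcal P$ almost contain every $P_p$. At each position I can choose $n$ with $e(p,n)\sub P$, and in this way I defeats the strategy.

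Hence I has a winning strategy $\sigma$, which we regard as a function of the previous moves of II. Let $m_0=\sigma(\emptyset)$. Choose $m_{j+1}>m_j$ above $\sigma(p)$ for every legal sequence $p$ of at most $j+1$ subsets of $m_j$. If $X$ is as in $(*)$, then both
\[ e_k=X\cap[m_{2k},m_{2k+1})\quad\text{and}\quad e_k=X\cap[m_{2k+1},m_{2k+2}) \]
define legal plays against $\sigma$. So $X\in\I$.
\end{proof}

\section{Towers and averages}\label{averages}

In this section we prove Theorem~\ref{model}. The plan is to add sequences which converge to given filters apart from very rare errors. The errors are too rare to affect averages. Nevertheless they prevent the forcing from destroying any maximal tower.

Let $D$ be a countable set. A \emph{guide} is a function $A\colon D^{<\om}\to\mathcal P(D)$. A sequence $y\in D^\om$ \emph{errs against $A$ at $k$} if $y(k)\notin A(y\rest k)$. It \emph{follows} $A$ if it errs at only $O(\log n)$ places below $n$, where the constant may depend on $A$. We shall force the following principle.
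\begin{itemize}
\item[$(\star)$] If $\mathcal A$ is a family of at most $\om_1$ guides whose values together generate a proper filter on $D$, then some $y\in D^\om$ follows every member of $\mathcal A$.
\end{itemize}

Fix a proper filter $\F$ on $D$. A \emph{tree with stem $s$} is a set $T$ of extensions of $s$ in $D^{<\om}$ such that $s\in T$, and $u\in T$ whenever $s\sub u\sub t\in T$. It is an \emph{$\F$-tree} if every $t\in T$ has $\F$-many immediate successors in $T$.

\begin{defi}\label{forcing}
A condition in $\mathbb P(\F)$ is a pair $p=(T_p,c_p)$. Here $T_p$ is a tree with stem $s_p$, and $c_p\colon T_p\to\om$ is a function, called the \emph{credit}, such that for every $t\in T_p$:
\begin{enumerate}[(C1)]
\item if $c_p(t)\ge1$, then $t\cat x\in T_p$ and $c_p(t\cat x)\ge c_p(t)-1$ for all $x\in D$;
\item $t\cat x\in T_p$ and $c_p(t\cat x)\ge c_p(t)$ for $\F$-many $x$;
\item every $\F$-tree with stem $t$ contains a node $u\in T_p$ with $c_p(u)>c_p(t)$.
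\end{enumerate}
We put $q\le p$ if $T_q\sub T_p$ and $c_q\le c_p$ on $T_q$.
\end{defi}

For $t\in T_p$, restricting $p$ to the nodes above $t$ gives a condition $p\rest t\le p$. If $p$ and $q$ have the same stem, then
\[ p\wedge q=(T_p\cap T_q,\min\{c_p,c_q\}) \]
is a common extension. Only (C3) needs checking. By (C2), any $\F$-tree with stem $t\in T_p\cap T_q$ can be shrunk to an $\F$-tree inside $T_p\cap T_q$ along which both credits are non-decreasing. In this tree, apply (C3) first for $p$ and then for $q$. In particular $\mathbb P(\F)$ is $\sigma$-centered. The union $y\in D^\om$ of the stems of the generic filter is a branch through each of its trees.

\begin{lem}\label{follows}
The generic sequence follows every ground model guide with values in $\F$.
\end{lem}
\begin{proof}
Let $A$ be such a guide and let $p$ have stem $s$. For $t\supseteq s$ put
\[ c(t)=\lfloor\log_2(|t|+1)\rfloor-|\{k\colon|s|\le k<|t|,\ t(k)\notin A(t\rest k)\}|. \]
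Let $T$ consist of the nodes $t\supseteq s$ such that $c(u)\ge0$ whenever $s\sub u\sub t$. Then $(T,c\rest T)$ is a condition. Its meet with $p$ forces that $y$ errs at no more than $|s|+\log_2(n+1)$ places below $n$.
\end{proof}

A forcing \emph{strongly preserves $\om$-hitting} if for every name $\dot X$ for an infinite subset of $\om$ there is a countable family of infinite sets with the following property: every ground model set which hits all members of the family is forced to hit $\dot X$. Arguments of this type go back to Baumgartner and Dordal \cite{BD}. Brendle and Hru\v s\'ak \cite{BH} showed that the property is preserved by finite support iterations of ccc posets. The usual Laver forcing with a filter need not have it, since it adds a pseudo-intersection of the filter.

\begin{prop}\label{preserve}
For every filter $\F$, the poset $\mathbb P(\F)$ strongly preserves $\om$-hitting.
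\end{prop}
\begin{proof}
Let $\dot X$ be a name for an infinite subset of $\om$. For $t\in D^{<\om}$ and $j<\om$, let $E(t,j)$ be the set of all $n$ such that no condition $r$ with stem $t$ and $c_r(t)\ge j$ forces $n\notin\dot X$. These sets increase with $j$. By restricting conditions to $t\cat x$ and using (C1), we get
\begin{equation}\label{step}
E(t\cat x,j)\sub E(t,j+1)\quad\text{for all }x\in D.
\end{equation}

Let $H$ hit every infinite set of the form $E(t,j)$. Suppose, towards a contradiction, that $p=(T,c)$ forces that $\dot X\cap H$ is bounded by a fixed integer. Using (C3), we may assume that $c(s)\ge2$, where $s$ is the stem of $p$.

If $t\in T$, $j\le c(t)$ and $n\in E(t,j)$, then some extension of $p\rest t$ forces $n\in\dot X$. By the choice of $H$ it follows that
\begin{equation}\label{finite}
E(t,j)\text{ is finite whenever }t\in T\text{ and }j\le c(t).
\end{equation}

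\begin{claim}
If $t\in T$ and $j+1\le c(t)$, then $E(t\cat x,j)\sub E(t,j)$ for $\F$-many $x$.
\end{claim}
By \eqref{step} and \eqref{finite}, only the finitely many $n\in E(t,j+1)\setminus E(t,j)$ need attention. For such an $n$, some $r$ with stem $t$ and $c_r(t)\ge j$ forces $n\notin\dot X$. By (C2), for $\F$-many $x$ the condition $r\rest(t\cat x)$ witnesses $n\notin E(t\cat x,j)$. \qed\medskip

Fix $m$ with $E(s,0)\sub m$. For $t\in T$ define
\[ d(t)=\max\{j\ge0\colon j+2\le c(t)\text{ and }E(t,j)\sub m\}, \]
provided that there is such a $j$. Let $T'$ consist of those $t\in T$ for which $d(u)$ is defined whenever $s\sub u\sub t$. This is a tree with stem $s$.

\begin{claim}
$q=(T',d\rest T')$ is a condition.
\end{claim}
Let $t\in T'$ and $j=d(t)$. Clause (C1) follows from (C1) for $p$ and from \eqref{step}. Clause (C2) follows from (C2) for $p$ and from the previous claim.

For (C3), let $S$ be an $\F$-tree with stem $t$. The set $F=E(t,j+1)\setminus m$ is finite and disjoint from $E(t,j)$. Taking a finite meet, we obtain a condition $r$ with stem $t$ and $c_r(t)\ge j$ which forces $\dot X\cap F=\emptyset$. Shrink $S$ to an $\F$-tree with stem $t$ such that
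\begin{itemize}
\item $S\sub T'\cap T_r$;
\item $c$ and $c_r$ are non-decreasing along $S$;
\item the sets $E(u,j+1)$ are non-increasing along $S$.
\end{itemize}
The first two demands are met by (C2). The last is met by the previous claim, because $c(u)\ge j+2$ on $S$.

Applying (C3) for $p$ and then for $r$, find $u\in S$ with $c(u)\ge j+3$ and $c_r(u)\ge j+1$. The condition $r\rest u$ shows that $E(u,j+1)\cap F=\emptyset$. Also $E(u,j+1)\sub E(t,j+1)\sub m\cup F$. Hence $E(u,j+1)\sub m$, and $d(u)>j$. \qed\medskip

Since $\dot X$ is forced to be infinite, some $q'\le q$ forces $n\in\dot X$ for some $n\ge m$. Its stem $t$ belongs to $T'$, so $n\notin E(t,0)$. Thus some condition with stem $t$ forces $n\notin\dot X$. But conditions with the same stem are compatible, a contradiction.
\end{proof}

\begin{cor}\label{star}
$(\star)$ is consistent with $\tw=\om_1$ and $\mathfrak c=\om_2$.
\end{cor}
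\begin{proof}
Start with a model of $\mathsf{GCH}$. Iterate posets of the form $\mathbb P(\F)$ with finite support for $\om_2$ steps. Use standard bookkeeping so that, for each family $\mathcal A$ as in $(\star)$, at some stage after its appearance $\F$ is the filter generated by its values. In the extension $\mathfrak c=\om_2$, and $(\star)$ holds by Lemma~\ref{follows}.

Take a maximal $\om_1$-tower in the ground model. Given countably many infinite sets of the ground model, a single member of the tower hits all of them. The iteration strongly preserves $\om$-hitting, so the tower remains maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
We derive (a)--(c) from $(\star)$. Each time we use guides $A_\alpha$, $\alpha<\om_1$, and one more guide $A_*$. We take $y$ following all of them, and let $K$ be the set of $k$ at which $y$ does not err against $A_*$. So $|n\setminus K|=O(\log n)$.

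\medskip
(a) Let $(T_\alpha)_{\alpha<\om_1}$ be a tower and $D=\om$. Put $A_\alpha(t)=\om\setminus T_\alpha$. Let $A_*(t)$ be the set of integers greater than all terms of $t$. Then $y$ is injective on $K$. Let $K'$ be $K$ with the squares removed. The set $\om\setminus K'$ is infinite and has density zero. As $K$ contains infinitely many squares, $\om\setminus y[K']$ is also infinite. Choose a permutation $\pi$ with $\pi(y(k))=k$ for $k\in K'$. Then
\[ \pi[T_\alpha]\sub(\om\setminus K')\cup\{k\colon y(k)\in T_\alpha\}\in\mathcal Z. \]

(b) Write $w(X)=\sum_{i\in X}1/(i+1)$. Let $(C_\alpha)_{\alpha<\om_1}$ be decreasing modulo $\I_{1/n}$, with $w(C_\alpha)=\infty$. Let $D$ consist of the finite sets $e$ with $1\le w(e)\le2$. Put $A_\alpha(t)=\{e\in D\colon e\sub C_\alpha\}$. Let $A_*(t)$ consist of those $e$ which lie above $|t|$ and above all terms of $t$. Finite intersections of the sets $C_\alpha$ have infinite weight, so these values generate a proper filter.

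For $k\in K$ each point of $y(k)$ has weight less than $1/(k+1)$. So we can choose $e_k\sub y(k)$ with $1/(k+1)\le w(e_k)\le2/(k+1)$. The sets $e_k$ are pairwise disjoint. Put $X=\bigcup_{k\in K}e_k$.

A set with $O(\log n)$ elements below $n$ has finite weight. Hence $w(X)\ge w(K)=\infty$. On the other hand, $w(X\setminus C_\alpha)$ is at most twice the weight of the set of errors against $A_\alpha$, which is finite. Thus $X$ is a nonzero lower bound.

\medskip
(c) Lift the sequence to projections $P_\alpha$ of infinite rank on $\ell^2(\om)$. Then $(1-P_\alpha)P_\beta$ is compact for $\alpha<\beta$. Let $D$ be a countable set of finitely supported unit vectors which, for every $m$, contains a dense subset of the unit sphere of $\ell^2(\om\setminus m)$. Put
\[ A_\alpha(t)=\{v\in D\colon\|(1-P_\alpha)v\|<2^{-|t|}\}. \]
Let $A_*(t)$ consist of the vectors in $D$ whose support lies above the supports of all terms of $t$.

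These values generate a proper filter. Indeed, an orthonormal sequence $(v_i)$ in the range of $P_\beta$ is weakly null. So $\|(1-P_\alpha)v_i\|\to0$ for every $\alpha\le\beta$, and for each $m$ the restriction of $v_i$ to the first $m$ coordinates tends to $0$. It remains to approximate $v_i$, for large $i$, by a member of $D$ supported above $m$.

The vectors $y(k)$, $k\in K$, have pairwise disjoint supports. Put $K_j=K\cap[4^j,4^{j+1})$, and fix $j_0$ such that $|K_j|\ge4^j$ for $j\ge j_0$. The vectors
\[ z_j=|K_j|^{-1/2}\sum_{k\in K_j}y(k)\qquad(j\ge j_0) \]
are orthonormal. Let $Q$ be the projection onto their closed span.

Fix $\alpha$. There are $O(j)$ errors against $A_\alpha$ in $K_j$, and each contributes at most $1$ to $\sum_{k\in K_j}\|(1-P_\alpha)y(k)\|$. The remaining terms contribute at most $2$ in total. Therefore
\[ \|(1-P_\alpha)z_j\|=O(j2^{-j}), \]
so $(1-P_\alpha)Q$ is a Hilbert--Schmidt operator. The image of $Q$ in the Calkin algebra is the required lower bound.
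\end{proof}

\section{Questions}

Theorem~\ref{exact} uses $\J$ only for the bound $\bd$. We do not know if it also reaches the other bound.

\begin{prob}
Is $\cov^*(\J)=\min\{\bd,\mathfrak f\}$?
\end{prob}

The construction in Proposition~\ref{gap} relies on the countability of the initial segments of $\om_1$.

\begin{prob}
Suppose that a maximal tower of regular length $\kappa>\om_1$ generates a meager ideal. Is there a tight $(\kappa,\kappa)$-gap in $\om^\om$?
\end{prob}

Our last problem is a variant of a question from \cite{BC}. Recall that a tower is \emph{special} if it has a cofinal subtower of pairwise $\sub$-incomparable sets.

\begin{prob}
Does $\bd=\om_1$ imply that there is a maximal $\om_1$-tower whose ideal is meager and is generated by no special tower?
\end{prob}

\end{document}
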